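\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{int}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fk}{\mathfrak k}

\begin{document}

\title[Pinched Einstein metrics with prescribed spectrum]{Pinched Einstein metrics with prescribed volume and Dirichlet eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

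\begin{abstract}
Let $M$ be a compact connected manifold of dimension $n\ge3$ with non-empty boundary. He and Wang showed that the volume and finitely many Dirichlet eigenvalues of a metric on $M$ can be prescribed. We show that this can be done with all sectional curvatures arbitrarily close to any given constant $\kappa$. When $n\ge4$, the same metric can be made to satisfy $\Ric_g=(n-1)\kappa g$. In general one can require neither constant curvature nor, in dimension three, the Einstein equation.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected smooth $n$-manifold with non-empty boundary. Each Riemannian metric $g$ on $M$ has a sequence of Dirichlet eigenvalues
\[0<\lambda_1^{\mathcal D}<\lambda_2^{\mathcal D}\le\lambda_3^{\mathcal D}\le\cdots\to\infty .\]
Weyl's law governs the tail of this sequence, and one may ask what restricts its beginning. For domains in space forms there are many restrictions, such as the inequalities of Faber--Krahn, Payne--P\'olya--Weinberger \cite{PPW} and McKean \cite{McK}.

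For arbitrary metrics in dimension $n\ge3$ there are none. On a closed manifold, Y. Colin de Verdi\`ere \cite{CV87} prescribed any finite part of the spectrum, and J. Lohkamp \cite{Lo} added the volume and the total scalar curvature. On a manifold with boundary, X. He and Z. Wang \cite[Theorem 1.1]{HW} prescribed the volume and the first $N$ Dirichlet eigenvalues. Their result has since been extended to simple eigenvalues on surfaces \cite{He} and to Robin eigenvalues \cite{HW2}.

Less is known when the geometry is constrained. The Dirichlet \emph{multiplicities} can be prescribed in a conformal class \cite{HW2} and, by a theorem of Z. Chen, C.-G. Long and S. Zhang \cite{CLZ}, on star-shaped Euclidean domains. M. Mukherjee \cite{Mu} \emph{approximates} finite spectra by closed manifolds of constant negative curvature, letting the topology and the curvature vary. To our knowledge, no earlier result prescribes the Dirichlet eigenvalues of a given manifold under a given curvature bound. Indeed, in \cite{HW} the failure of the universal inequalities is explained by their dependence on the geometry, and on the curvature in particular.

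Our main theorem says that the curvature can be fixed almost completely.

\begin{theorem}\label{main}
Let $M$ be a compact connected smooth manifold of dimension $n\ge3$ with non-empty boundary. Let $0<a_1<a_2\le\cdots\le a_N$, $V>0$, $\kappa\in\R$ and $\eps>0$. Then there is a smooth metric $g$ on $M$ with
\[\Vol(M,g)=V,\qquad \lambda_k^{\mathcal D}(M,g)=a_k\quad(1\le k\le N),\qquad |\sec_g-\kappa|<\eps .\]
If $n\ge4$, then $g$ can be chosen to satisfy in addition
\[\Ric_g=(n-1)\kappa\,g .\]
\end{theorem}

Thus no non-trivial relation between the volume and finitely many Dirichlet eigenvalues follows from the topology, curvature pinching and, for $n\ge4$, the Einstein equation. We claim no control of the geometry of $\partial M$.

The theorem is sharp in two respects, already when $M$ is a ball: the curvature cannot be made equal to $\kappa$, and the last assertion fails for $n=3$, where Einstein metrics have constant curvature. Both follow from the classical arguments of \cite{PPW,McK}, which give the following.

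\begin{proposition}\label{sharp}
Let $M$ be simply connected and let $g$ have constant curvature $\kappa$. If $\kappa\ge0$, then $\lambda_2^{\mathcal D}\le(1+\frac4n)\lambda_1^{\mathcal D}+n\kappa$. If $\kappa<0$, then $\lambda_1^{\mathcal D}\ge\frac14(n-1)^2|\kappa|$.
\end{proposition}

The proof of Theorem \ref{main} has three steps. Like \cite{CV87,Lo,HW}, it passes from approximate to exact eigenvalues by a stability argument that goes back to V. Arnol'd \cite{Ar}.

First we realize a weighted complete graph by small tori glued along slits. This space has constant curvature $\kappa$ outside a set of codimension two. Dirichlet eigenvalues do not see such sets, so the space can be cut down to a handlebody $H$, and $H$ embeds in $M$. Next we extend the metric from $H$ to $M$. A pinched extension comes from Gromov's $h$-principle \cite{Gr}. Most of our work goes into making the extension Einstein while keeping it pinched and close to the given metric on $H$. Finally we remove balls and arcs from $M$, in a way that preserves its diffeomorphism type, until only $H$ affects the volume and the low eigenvalues.

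Section 2 introduces stable families and states the extension result, Theorem \ref{ext}. Section 3 constructs the handlebody, and Section 4 proves Theorem \ref{main} and Proposition \ref{sharp}. The proof of Theorem \ref{ext}, which uses no spectral theory, occupies Sections 5 and 6.

\section{Stable families and pinched metrics}

We fix $a_1,\dots,a_N$, $V$ and $\kappa$. A metric is \textbf{$\eps$-pinched} if $|\sec-\kappa|<\eps$, and \textbf{Einstein} if $\Ric=(n-1)\kappa g$. A \textbf{handlebody} is a compact $n$-manifold, possibly disconnected, built from handles of index $0$ and $1$. We shall often use the fact that removing a closed, finite union of submanifolds of codimension at least two from an open set does not change $H^1_0$; cf.\ \cite{RT}.

\subsection{Convergence of forms}

A \textbf{form} on a Hilbert space $\mathcal H$ will mean an equivalent inner product together with a closed non-negative quadratic form $q$ whose domain is compactly embedded in $\mathcal H$. The domain need not be dense. We put $q=\infty$ outside it, and $\lambda_k(q)=\infty$ if $k$ exceeds its dimension. We write $q_j\to q$ if the inner products converge in norm and
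\begin{itemize}
\item[(C1)] every $u$ in the domain of $q$ is a limit of vectors $u_j$ with $q_j(u_j)\to q(u)$;
\item[(C2)] if $|u_j|$ and $q_j(u_j)$ are bounded along a subsequence, then along a further subsequence $u_j\to u$ and $q(u)\le\liminf q_j(u_j)$.
\end{itemize}

Fix $\psi_1,\dots,\psi_N\in\mathcal H$. Suppose that $\lambda_N(q)<\lambda_{N+1}(q)$ and that the projections of the $\psi_i$ to the span of the first $N$ eigenvectors are independent. Orthonormalize these projections by Gram--Schmidt, and let $\Phi(q)$ be the matrix of $q$ in the resulting basis. Its eigenvalues are $\lambda_1(q),\dots,\lambda_N(q)$. The following is standard.

\begin{lemma}\label{conv}
If $q_j\to q$ and $\Phi(q)$ is defined, then $\Phi(q_j)$ is defined for large $j$ and tends to $\Phi(q)$.
\end{lemma}

\begin{proof}
Apply (C1) to the first $k$ eigenvectors of $q$. By (C2), any limit of the $q_j$-Gram matrices of the approximants dominates the $q$-Gram matrix. The diagonals agree, so the matrices agree, and $\limsup\lambda_k(q_j)\le\lambda_k(q)$. By (C2), orthonormal eigenvectors of $q_j$ with bounded eigenvalues subconverge to orthonormal vectors $\varphi_k$. The min-max principle gives $\lambda_k(q_j)\to\lambda_k(q)$. Since $q(\varphi_k)\le\lambda_k(q)$, induction on $k$ shows that the $\varphi_k$ are eigenvectors. The lemma follows.
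\end{proof}

\subsection{Stable families}

Let $A_0$ be a symmetric matrix with eigenvalues $a_1,\dots,a_N$. Let $\mathbb B\subset\mathrm{Sym}_N\times\R$ be a closed ball with centre $t_0=(A_0,V)$ and radius $\rho$. Consider an open subset $\Omega$ of a manifold and metrics $g_t$, $t\in\mathbb B$, which depend continuously on $t$ in the sense of uniform bi-Lipschitz convergence. The sets $\Omega$ that we use have finite volume, and $H^1_0(\Omega)$ is compactly embedded in $L^2$. Let $q_t$ be the Dirichlet integral of $g_t$ on $H^1_0(\Omega)$, with the $L^2$ product of $g_t$.

\begin{defn}
The family $(\Omega,g_t)$ is \textbf{stable} if, for some fixed $\psi_1,\dots,\psi_N\in L^2(\Omega)$ and all $t\in\mathbb B$, the matrix $\Phi(q_t)$ is defined and
\[\big|\big(\Phi(q_t),\Vol(\Omega,g_t)\big)-t\big|<\rho .\]
\end{defn}

\begin{lemma}\label{stable}
Let $(\Omega,g_t)$ be stable.
\begin{enumerate}
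\item For some $t$, the volume of $(\Omega,g_t)$ is $V$ and its first $N$ Dirichlet eigenvalues are $a_1,\dots,a_N$.
\item Every continuous family of metrics that is uniformly close enough to $g_t$ is stable on $\Omega$.
\item Let $\Omega_j$ be open sets that increase to $\Omega$, or that decrease with $\bigcap H^1_0(\Omega_j)=H^1_0(\Omega)$ and $\Vol(\Omega_j\setminus\Omega)\to0$. Then $(\Omega_j,g_t)$ is stable for large $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\Psi(t)=(\Phi(q_t),\Vol(\Omega,g_t))$ is continuous by Lemma \ref{conv}. By Brouwer's theorem, $t\mapsto t_0+t-\Psi(t)$ has a fixed point in $\mathbb B$, and there $\Psi(t)=t_0$. This is (1).

For (2) and (3), take a sequence of approximating families and any $t_j\to t$. The form and the volume of the $j$th family at $t_j$ converge to those of $(\Omega,g_t)$. Lemma \ref{conv} and the compactness of $\mathbb B$ show that the corresponding maps $\Psi_j$ converge uniformly to $\Psi$.
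\end{proof}

\subsection{Extension of pinched metrics}

We use the relative form of Gromov's $h$-principle (\cite{Gr}, \cite[\S7.2]{EM}). Consider an open, diffeomorphism-invariant differential relation on an open manifold, and a closed subset such that every component of its complement has an exit to infinity. If a formal solution is a genuine solution near this subset, then there is a global genuine solution that agrees with it near the subset.

\begin{lemma}[Gromov]\label{gromov}
Let $W$ be a compact domain with connected complement in a closed connected manifold $Z$, and let $z_0\notin W$. An $\eps$-pinched metric given near $W$ agrees near $W$ with an $\eps$-pinched metric on $Z\setminus\{z_0\}$.
\end{lemma}

\begin{proof}
Extend the metric arbitrarily. With the $1$-jet fixed, the curvature tensor is a surjective affine function of the second derivatives. So the $\eps$-pinched $2$-jets over each $1$-jet form a non-empty open convex set, and a partition of unity gives the required formal solution.
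\end{proof}

\begin{theorem}\label{ext}
Let $M$ be as in Theorem \ref{main}, let $H\subset\Int M$ be a handlebody, and let $g_H$ be a metric of constant curvature $\kappa$ near $H$. For every $\eps>0$ there is an $\eps$-pinched metric $g$ on $M$ with $|g-g_H|<\eps$ on $H$, which is Einstein if $n\ge4$.
\end{theorem}

For $n=3$ this is Lemma \ref{gromov}, applied to the double of $M$. The case $n\ge4$ is proved in Section 6.

\section{Constructing a handlebody of constant curvature}

In the next proposition the parameter moves the domain inside one fixed Riemannian manifold. For this reason we shall not need Theorem \ref{ext} with parameters.

\begin{proposition}\label{model}
There are a handlebody $H\subset\R^n$, a metric $g_H$ of constant curvature $\kappa$ near $H$, an open set $\Omega\Subset\Int H$ with smooth boundary, and a $C^1$-continuous family of diffeomorphisms $\phi_t$ supported in $\Int H$, such that $(\Omega,\phi_t^*g_H)$ is stable.
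\end{proposition}

\subsection{The graph and the capacitors}

We start with an explicit version of the weighted complete graph of \cite{CV88,HW}. For $2\le k\le N$, let $P_k$ be the orthogonal projection of $\R^N$ onto the vectors of sum zero supported in the first $N-k+2$ coordinates. These spaces are nested, so
\[A_0=a_1I+\sum_{k=2}^N(a_k-a_{k-1})P_k\]
has eigenvalues $a_1,\dots,a_N$. Its rows sum to $a_1$, and its off-diagonal entries $-\theta_{ij}$ are negative because $a_2>a_1$.

Fix $0<\tau<a_1/(2N)$. Every symmetric matrix $A$ can be written uniquely as
\begin{equation}\label{matrix}
x^TAx=\sum_ie_{ii}x_i^2+\sum_{i<j}\Big((\theta_{ij}+\tau)(x_i-x_j)^2+e_{ij}(x_i+x_j)^2\Big),
\end{equation}
with coefficients $e_{ij}$ affine in $A$. At $A_0$ they are $e_{ii}=a_1-2(N-1)\tau$ and $e_{ij}=\tau$. Choose $\rho<V/2$ so small that $e_{ii}>0$ and $0<e_{ij}<\theta_{ij}+\tau$ throughout $\mathbb B$.

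Let $D(r)=\{z\in\R^n:z_n=0,\ |z|\le r\}$, and let $c>0$ be the capacity of $D(1)$. This is the infimum of $\int|\nabla\chi|^2$ over $\chi\in C_c^\infty(\R^n)$ equal to $1$ near $D(1)$. It is also the infimum over $\chi\in L^{2n/(n-2)}$ with trace $1$ on $D(1)$. Define radii by
\[cr_{ii}^{n-2}=e_{ii},\qquad cr_{ij}^{n-2}=2e_{ij},\qquad cR_{ij}^{n-2}=2(\theta_{ij}+\tau)\qquad(i<j).\]
Then $r_{ij}<R_{ij}$, and $R_{ij}$ does not depend on $A$.

\begin{lemma}\label{cap}
Let $B$ be a ball centred at $0$ and let $r_j\to0$. If $v_j\in H^1(B)$ vanishes on $D(r_j)$ and tends in $L^2$ to a constant $x$, then $\liminf r_j^{2-n}\int_B|\nabla v_j|^2\ge cx^2$.
\end{lemma}

\begin{proof}
We may assume that the left side is a finite limit. Let $\bar v_j$ be the mean of $v_j$. The functions $\bar v_j-v_j(r_j\,\cdot)$ on $r_j^{-1}B$ have bounded energy, and by the Sobolev--Poincar\'e inequality they are bounded in $L^{2n/(n-2)}$. A weak limit has trace $x$ on $D(1)$, so its energy is at least $cx^2$.
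\end{proof}

\subsection{Tori glued along slits}

Let $\eta>0$ be small and put $\ell^2=\eta^{n-2}$. Give the cube $[-\frac12,\frac12]^n$ the metric
\[g=\ell^2\left(\frac{|dz|^2}{1+\ell^2\kappa|z|^2}-\frac{\ell^2\kappa\,(z\cdot dz)^2}{(1+\ell^2\kappa|z|^2)^2}\right).\]
This is the projective model of curvature $\kappa$, so the faces are totally geodesic. The translation between two opposite faces is the restriction of a reflection, and hence an isometry. Gluing opposite faces gives a torus $\mathbb T$. Outside the faces of codimension two it is a smooth manifold of constant curvature $\kappa$, with Fermi coordinates as charts across the glued faces.

Choose distinct interior points $p_{ij}$, $i\le j$, in $\{z_n=0\}$, and take copies $\mathbb T_1,\dots,\mathbb T_N$ of $\mathbb T$. For $i<j$, cut $\mathbb T_i$ and $\mathbb T_j$ along the slit $p_{ij}+D(\eta R_{ij})$, and glue the upper side of each slit to the lower side of the other. Remove the rims of the slits and the faces of codimension two. The result is an orientable manifold $(Y,g)$ of constant curvature $\kappa$, which does not depend on $A$.

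Define $\Omega_A\subset Y$ by removing the following \emph{obstacles}: the disc $p_{ii}+D(\eta r_{ii})$ in $\mathbb T_i$, and the two copies of $p_{ij}+D(\eta r_{ij})$ that lie in the glued slits.

Regard functions on $Y$ as elements $(u_1,\dots,u_N)$ of $L^2(\R^n/\mathbb Z^n)^N$, and let $\psi_i$ be the indicator function of $\mathbb T_i$. Let $q_{\eta,A}$ be the Dirichlet form of $(\Omega_A,g)$, with the energy and the inner product both divided by $\ell^n$. This normalization does not affect $\Phi$.

\begin{lemma}\label{graph}
As $\eta\to0$, $\Phi(q_{\eta,A})\to A$ uniformly for $(A,v)\in\mathbb B$.
\end{lemma}

\begin{proof}
Let $\eta\to0$ and $A_\eta\to A$. By Lemma \ref{conv} it suffices to show that the forms converge to $x^TAx$, defined on the functions that take a constant value $x_i$ on each $\mathbb T_i$. Up to factors $1+o(1)$, the inner product is the flat one and the energy is $\eta^{2-n}\sum_i\int|\nabla u_i|^2$.

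Near $p_{ij}$, $i<j$, put $u^\pm=(u_i\pm u_j)/\sqrt2$ and $x^\pm=(x_i\pm x_j)/\sqrt2$. The energies of $u^+$ and $u^-$ add up to those of $u_i$ and $u_j$. The function $u^+$ is $H^1$ across the slit and vanishes on the obstacle. The function $u^-$ has opposite traces on the two sides of the slit. Its even part under $z_n\mapsto-z_n$ is therefore $H^1$, vanishes on the whole slit, and has no more energy than $u^-$.

Suppose that the norms and energies are bounded. By the Poincar\'e inequality on $\mathbb T\setminus\{z_n=0\}$, each $u_i$ subconverges to a constant $x_i$. Apply Lemma \ref{cap} in disjoint balls around the $p_{ij}$. The lower limit of the energy is at least
\[c\sum_ir_{ii}^{n-2}x_i^2+c\sum_{i<j}\big(r_{ij}^{n-2}(x^+)^2+R_{ij}^{n-2}(x^-)^2\big),\]
which is $x^TAx$ by \eqref{matrix}. This is (C2).

For (C1), let $\chi\in C_c^\infty$ be nearly optimal in the definition of $c$. Near $p_{ij}$ put
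\[u^+=x^+\Big(1-\chi\Big(\frac{z-p_{ij}}{\eta r_{ij}}\Big)\Big),\qquad u^-=x^-\Big(1-\chi\Big(\frac{z-p_{ij}}{\eta R_{ij}}\Big)\Big).\]
Cut off $x_i$ in the same way near $p_{ii}$, and put $u_i=x_i$ elsewhere. This function lies in $H^1_0$, because it vanishes near the obstacles and the other removed sets have codimension two. Its energy tends to $c^{-1}(\int|\nabla\chi|^2)\,x^TAx$. A diagonal argument gives (C1).
\end{proof}

\begin{proof}[Proof of Proposition \ref{model}]
Fix $\eta$ so that $|\Phi(q_{\eta,A})-A|<\rho$ on $\mathbb B$ and $\Vol(Y)<V/2$. As in \cite{HW}, the missing volume will come from a long thin region. Add to $Y$ a new component $\R\times B^{n-1}(2\sigma)$, with the metric of curvature $\kappa$ written in Fermi coordinates along a geodesic. For $t=(A,v)$ let
\[\Omega_t=\Omega_A\sqcup\big((0,L_v)\times B^{n-1}(\sigma)\big),\]
where $L_v$ makes the total volume equal to $v$. The first eigenvalue of the tube tends to infinity as $\sigma\to0$, whatever its length. So for small $\sigma$ the tube does not affect $\Phi$.

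We have $\Omega_t=\phi_t(\Omega_{t_0})$ for a continuous family of diffeomorphisms that resize the obstacles and the tube. They can be chosen to preserve each $\mathbb T_i$ and to have support in finitely many fixed, disjoint, smoothly embedded closed balls $\beta_i\subset Y$. Thus $(\Omega_{t_0},\phi_t^*g)$ is stable.

By Lemma \ref{stable}(3) we may replace $\Omega_{t_0}$ by a relatively compact open subset $\Omega$. Let $Y_0\subset Y$ be a compact domain whose interior contains $\overline\Omega$ and the $\beta_i$. Triangulate $Y_0$. After an isotopy of the triangulation, its $(n-2)$-skeleton $S$ misses the $\beta_i$. Removing $S$ from $\Omega$ changes neither $H^1_0$ nor the volume. By Lemma \ref{stable}(3) again, we may assume that $\Omega$ is smooth and that $\overline\Omega\cap S=\emptyset$.

Let $H$ be the complement in $Y_0$ of a thin regular neighbourhood of $S\cup\partial Y_0$. Its interior contains $\overline\Omega$ and the $\beta_i$. It has one $0$-handle for each $n$-simplex, one $1$-handle for each interior $(n-1)$-simplex, and no other handles. Being an orientable handlebody, it embeds in $\R^n$ together with a collar.
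\end{proof}

\section{Prescribing the curvature, the volume and the eigenvalues}

\begin{proof}[Proof of Theorem \ref{main}]
Place the handlebody of Proposition \ref{model} in a coordinate ball of $\Int M$, and extend $\phi_t$ by the identity. Theorem \ref{ext} gives an $\eps$-pinched metric $g$ on $M$, Einstein if $n\ge4$, which is as close to $g_H$ on $H$ as we wish. The metrics $g_t=\phi_t^*g$ have the same curvature properties, and $(\Omega,g_t)$ is stable by Lemma \ref{stable}(2).

By Vitali's covering theorem there are disjoint closed balls $B_1,B_2,\dots$ in $\Int M\setminus\overline\Omega$ that cover almost all of this set. Put
\[\Omega_j=\Int M\setminus(B_1\cup\dots\cup B_j).\]
A function in $\bigcap H^1_0(\Omega_j)$ vanishes almost everywhere outside $\Omega$. It therefore lies in $H^1_0(\Omega)$, because $\partial\Omega$ is smooth. By Lemma \ref{stable}(3), $(\Omega_j,g_t)$ is stable for some $j$.

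Join $B_1,\dots,B_j$ to $\partial M$ by disjoint embedded arcs through $\Omega_j$, transverse to its boundary at their ends. Since $n\ge3$, removing the arcs does not change $H^1_0(\Omega_j)$, so the family stays stable. The union of $\partial M$, the arcs and the balls collapses onto $\partial M$, so its regular neighbourhoods are collars. Their complements are diffeomorphic to $\Int M$ and exhaust the remaining open set. Hence there is a smooth compact domain $M'\cong M$ for which $(\Int M',g_t)$ is stable. By Lemma \ref{stable}(1), one of the metrics $g_t|_{M'}$ has the required volume and eigenvalues.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
The developing map immerses $M$ isometrically in the simply connected space form. Let $u$ be the normalized first eigenfunction.

If $\kappa<0$, a Busemann function pulls back to a function $f$ with $|\nabla f|=1$ and $\dv\nabla f=(n-1)|\kappa|^{1/2}$. Then
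\[(n-1)|\kappa|^{1/2}=-2\int u\langle\nabla u,\nabla f\rangle\le2\lambda_1^{1/2}.\]

If $\kappa\ge0$, we get an isometric immersion $x:M\to\R^{n+1}$ for which $\dv\nabla x$ is normal and has length $n\kappa^{1/2}$. Translate it so that $\int xu^2=0$. The test functions $x_iu$ give $(\lambda_2-\lambda_1)\int|x|^2u^2\le n$. On the other hand,
\[n=-\int\big\langle xu,\,2\,dx(\nabla u)+u\dv\nabla x\big\rangle\le\Big(\int|x|^2u^2\Big)^{1/2}(4\lambda_1+n^2\kappa)^{1/2}.\]
The two inequalities give the claim.
\end{proof}

\section{Constructing pinched solutions of the constraint equations}

We shall prove Theorem \ref{ext} one handle at a time. The cores of the handles of index $n-1$ are hypersurfaces, and an Einstein metric must satisfy constraint equations along them. In this section we solve these equations. From now on $m=n-1\ge3$, and $p>n$ is fixed.

\subsection{The constraint map}

\textbf{Data} on an $m$-manifold consist of a smooth metric $\gamma$ and a smooth symmetric $2$-tensor $b$. Their \textbf{defect} is the pair of tensors
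\[R_{ijkl}-\kappa(\gamma_{ik}\gamma_{jl}-\gamma_{il}\gamma_{jk})-(b_{ik}b_{jl}-b_{il}b_{jk}),\qquad\nabla_ib_{jk}-\nabla_jb_{ik}.\]
Suppose that $\gamma,b$ are the fundamental forms of a hypersurface, and subtract the tensor of constant curvature $\kappa$ from the ambient curvature tensor. By the Gauss--Codazzi equations, the defect consists of the components of this difference that have at most one normal index. Its traces give the \textbf{constraint map}, which we regard as a pair of densities:
\[\cC_\kappa=\Big(\det\gamma\,\big(R_\gamma+|b|^2-(\tr b)^2-m(m-1)\kappa\big),\ \sqrt{\det\gamma}\,(\dv b-d\tr b)^\sharp\Big).\]
We parametrize data by the tensor densities $u=(\fa,\pi)$, where
\[\fa^{ij}=\det\gamma\,\gamma^{ij},\qquad\pi^{ij}=\sqrt{\det\gamma}\,\big(b^{ij}-(\tr b)\gamma^{ij}\big).\]
The second-order part of $R_\gamma$ is $(\gamma^{ik}\gamma^{jl}-\gamma^{ij}\gamma^{kl})\partial_i\partial_j\gamma_{kl}$. So in any chart the constraint map is semilinear:
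\begin{equation}\label{semi}
\cC_\kappa(u)=Lu+\mathcal N_\kappa(\fa,\partial\fa,\pi),\qquad Lu=(-\partial_i\partial_j\fa^{ij},\ \partial_j\pi^{ij}),
\end{equation}
with $\mathcal N$ a smooth function.

To view data \textbf{at scale $r$} means to divide lengths and coordinates by $r$. Then $u$ becomes $(\fa(rx),r\pi(rx))$ and $\kappa$ becomes $r^2\kappa$, while the constraint map and the defect are multiplied by $r^2$.

We call $u$ \textbf{non-degenerate} if the formal adjoint of the linearization $\cC_\kappa'(u)$ has no kernel on distributions.

\subsection{Moving the error}

The next two lemmas are a version of the localized deformation theory of Corvino--Schoen \cite{CS} and Chru\'sciel--Delay \cite{CD}. Like Mao, Oh and Tao \cite{MOT}, we base it on Bogovski\u\i's operator. For a bounded convex open set $B$, let $W_0^{j,p}$ consist of the fields of class $W^{j,p}$ on Euclidean space that are supported in $\overline B$.

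\begin{lemma}\label{linear}
Let $B$ be bounded, open and convex, and let $B'\Subset B$ be a ball. Let $P$ be the sum of $L$ and a linear expression in $(\fa,\partial\fa,\pi)$ with coefficients smooth on $\overline B$. Let $\fk$ be the kernel of $P^*$ on distributions in $B$.
\begin{enumerate}
\item The space $\fk$ is finite-dimensional. Its elements are smooth and bounded, and are determined by their restrictions to any non-empty open set.
\item Let $E\subset C_c^\infty(B')$ be a space dual to $\fk$, and let $\Pi:L^p(B)\to E$ be the projection with kernel $\fk^\perp$. There is a linear operator $\cS$ with $P\cS=I-\Pi$ which is bounded from $W_0^{j,p}$ to $W_0^{j+2,p}\times W_0^{j+1,p}$ for all $j\ge0$.
\item There is a compact set $K_0\subset B$ such that $\cS f$ is always supported in the convex hull of $K_0\cup\supp f$.
\end{enumerate}
The same holds, in any dimension and with $\fa$ omitted, for an operator that differs from $\pi\mapsto\partial_j\pi^{ij}$ by terms of order zero.
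\end{lemma}

\begin{proof}
The equation $P^*\xi=0$ expresses $\partial_i\partial_j\xi_0$ through $(\xi,\partial\xi)$, and $s_{ij}=\partial_i\xi_j+\partial_j\xi_i$ through $\xi$. Also $2\partial_i\partial_j\xi_l=\partial_is_{jl}+\partial_js_{il}-\partial_ls_{ij}$. Hence all first derivatives of $(\xi,\partial\xi)$ are linear functions of $(\xi,\partial\xi)$ with smooth coefficients. This gives (1).

Bogovski\u\i's operator (see \cite{CM}) is a right inverse of the divergence on functions of mean zero. It maps $W_0^{j,p}$ boundedly to $W_0^{j+1,p}$, and its value at $f$ is supported in the convex hull of $\overline{B'}\cup\supp f$.

Consider first $P=L$. Let $f_0$ be orthogonal to the affine functions, and let $(f^i)$ be orthogonal to the Euclidean Killing fields. These conditions allow us to solve successively
\[\partial_iv^i=f_0,\qquad\partial_jc^{ij}=v^i,\qquad\partial_j\sigma^{ij}=f^i,\qquad\partial_l\mu^{ijl}=\tfrac12(\sigma^{ij}-\sigma^{ji}),\]
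with $\mu^{ijl}=-\mu^{jil}$. Then $L(\fa,\pi)=f$ for
\[\fa^{ij}=-\tfrac12(c^{ij}+c^{ji}),\qquad\pi^{ij}=\tfrac12(\sigma^{ij}+\sigma^{ji})+\partial_l(\mu^{ilj}+\mu^{jli}).\]
This gives an operator $\cS_0$ satisfying (2) and (3) for $L$.

For general $P$, the operator $P\cS_0-I$ gains a derivative, so $P\cS_0$ is Fredholm of index zero on $L^p(B)$. The space $P(C_c^\infty(B))+E$ is dense, and therefore contains a complement of the range. So there are finite-rank operators $F_1$, with values in $C_c^\infty(B)$, and $F_2$, with values in $E$, such that $J=P(\cS_0+F_1)+F_2$ is invertible. Let $K_0$ contain $B'$ and the supports of the values of $F_1$.

The operator $J-I$ is compact on each $W_0^{j,p}$. It also preserves the space of fields supported in any given closed convex set containing $K_0$. By the Fredholm alternative, $J$ is invertible on all these spaces. Put $\cS=(\cS_0+F_1)J^{-1}$. Then $I-P\cS$ takes values in $E$ and $P\cS$ takes values in $\fk^\perp$, so $I-P\cS=\Pi$.
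\end{proof}

By (1), data on a connected manifold are non-degenerate as soon as they are so on one ball. For a value $f$ of the constraint map, $\|f\|$ denotes the $W^{1,p}$ norm. For a variation $w$ of data, $\|w\|$ denotes the $W^{3,p}\times W^{2,p}$ norm and $|w|$ the weaker $C^2\times C^1$ norm.

\begin{lemma}\label{move}
Let $B'\Subset B\subset\R^m$ be balls, let $u_0$ be data on $\overline B$, and let $\kappa_0\in\R$. There are $C,\delta_0>0$ with the following property. Let $u$ be data on $\overline B$, let $f$ be smooth on $\R^m$ and supported in $\overline B$, and suppose that
\[|u-u_0|+|\kappa-\kappa_0|+\|f\|\le\delta\le\delta_0 .\]
Then there are smooth $w$ and $f'$, supported in $\overline B$ and $B'$ respectively, with
\[\cC_\kappa(u+w)=\cC_\kappa(u)-f+f',\qquad\|w\|\le C\|f\|,\qquad\|f'\|\le C\big(\|f\|_{L^p}+\delta\|f\|\big).\]
If $u_0$ is non-degenerate for $\kappa_0$, then $f'=0$ and $u+w$ is non-degenerate.
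\end{lemma}

\begin{proof}
Apply Lemma \ref{linear} to $P=\cC'_{\kappa_0}(u_0)$, and put
\[R(\varphi)=\cC_\kappa(u-\cS\varphi)-\cC_\kappa(u)+P\cS\varphi .\]
The terms involving $L$ cancel, by \eqref{semi}. Hence $R(0)=0$, and $R$ has Lipschitz constant $O(\delta)$ on the ball of radius $2\delta$ in $W_0^{1,p}$. So the equation $\varphi=f+R(\varphi)$ has a solution with $\|\varphi-f\|\le C\delta\|f\|$. It is smooth, since $\varphi\in W_0^{j,p}$ implies $R(\varphi)\in W_0^{j+1,p}$. Take $w=-\cS\varphi$ and $f'=\Pi\varphi$.

In the non-degenerate case $\Pi=0$. Moreover $\cC_\kappa'(u+w)\cS=I+O(\delta)$ is onto $L^p(B)$, so $u+w$ is non-degenerate.
\end{proof}

We say that the lemma \emph{moves} the error $f$ into $B'$. If $u_0$ is given on a connected manifold, we can move a small error from a fixed compact set into any fixed ball, using a partition of unity and finite chains of coordinate balls. Then $\|w\|+\|f'\|\le C\|f\|$, and $w$ is supported in a fixed compact set.

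\subsection{Non-degenerate data}

Next we use the quadratic terms to cancel the cokernel. This idea is due, in Lorentzian signature, to Czimek and Rodnianski \cite{CR}; see also \cite{MOT}. In Riemannian signature the quadratic terms have no preferred sign, so no positivity condition appears.

\begin{lemma}\label{seed}
Let $u_0$ be the data of a totally geodesic hypersurface in the space form of curvature $\kappa$, and let $G$ be a small ball in it. There are non-degenerate data $u_*$ with $\cC_\kappa(u_*)=0$, such that $u_*-u_0$ is supported in $\overline G$ and $|u_*-u_0|$ is arbitrarily small.
\end{lemma}

\begin{proof}
Write $\cC_\kappa(u_0+\eta w)=\eta Pw+\eta^2Q(w)+O(\eta^3)$. Take $\fk,E,\Pi,\cS$ from Lemma \ref{linear} on $G$, and identify $E$ with $\fk^*$. We claim that there are $w_1,\dots,w_l\in C_c^\infty(G)\cap\ker P$, with disjoint supports, such that the vectors $\Pi Q(w_i)$ span $E$ as a convex cone.

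Call a symmetric tensor TT if it is trace-free and divergence-free. Since $m\ge3$, there is a non-zero TT tensor in $C_c^\infty(\R^m)$. Indeed, the Fourier multiplier that projects onto TT tensors is non-zero, and becomes a differential operator after multiplication by $|\xi|^4$.

Let $\alpha,\beta$ be two such tensors, and vary the flat data in the direction $(\dot\gamma,\dot b)=(\alpha,\beta)$. The integral of the quadratic term of $\cC_0$ is
\[v(\alpha,\beta)=\Big(\int|\beta|^2-\tfrac14|\partial\alpha|^2,\ \ -\tfrac12\int\langle\partial_i\alpha,\beta\rangle\Big)\in\R\times\R^m .\]
The first entry comes from the second variation of the total scalar curvature, and the second from $\int\dot\Gamma^i_{jk}\beta^{jk}$. The vectors $v(\alpha,0)$ and $v(0,\alpha)$ point in opposite directions along the first axis, and the matrix $\int\langle\partial_i\alpha,\partial_j\alpha\rangle$ is positive definite. So these two vectors and the $v(\alpha,\pm\partial_j\alpha)$ span $\R^{1+m}$ as a convex cone.

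Near $z\in G$ choose coordinates centred at $z$ in which $\gamma=e^{2\psi}|dx|^2$ and $\psi(0)=0$. The tensors
\[\dot\gamma=r^{1-m/2}e^{(2-m)\psi}\alpha(x/r),\qquad\dot b=r^{-m/2}e^{(2-m)\psi}\beta(x/r)\]
are TT for $\gamma$. Since $\gamma$ has constant curvature and $b=0$, they define an element $w$ of $\ker P$. As $r\to0$, $Q(w)$ tends to $v(\alpha,\beta)$ times the Dirac measure at $z$. The functionals $\xi\mapsto\langle\xi(z),v(\alpha,\beta)\rangle$ span $\fk^*$ as a convex cone. Finitely many of them suffice, and this property survives small perturbations. We may therefore take the points $z$ distinct and $r$ small, which proves the claim.

Choose $\mu_i>0$ and linear forms $\nu_i$ on $E$ with $\sum\mu_i\Pi Q(w_i)=0$ and $\sum\nu_i(e)\Pi Q(w_i)=e$. For small $e\in E$ put
\[\omega(e)=\sum_i\big(\mu_i+\nu_i(e)\big)^{1/2}w_i .\]
Then $P\omega(e)=0$ and $\Pi Q(\omega(e))=e$. For $\varphi\in W_0^{1,p}$ with $\Pi\varphi$ small, set
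\[\Theta(\eta,\varphi)=\eta^{-2}\cC_\kappa\big(u_0+\eta\,\omega(\Pi\varphi)+\eta^2\cS\varphi\big).\]
This map extends smoothly to $\eta=0$, with
\[\Theta(0,\varphi)=\varphi+(I-\Pi)Q(\omega(\Pi\varphi)).\]
The right side vanishes at $\varphi=-Q(\omega(0))$, and its derivative is the identity plus an operator of square zero. The implicit function theorem gives a zero of $\Theta(\eta,\cdot)$ for small $\eta>0$, and hence data $u_*=u_0+O(\eta)$. They are smooth by the same bootstrap as in Lemma \ref{move}. Since $\partial_\varphi\Theta$ is invertible, the range of $\cC_\kappa'(u_*)$ on variations supported in $\overline G$ contains $W_0^{1,p}$. So $u_*$ is non-degenerate.
\end{proof}

\subsection{Solving the constraints on a disc}

We cannot insert $u_*$ into a given disc by scaling it down, because that would magnify its defect. Instead we attach large bubbles through small necks, and move the error out to them.

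\begin{proposition}\label{disc}
For every $\eps'>0$ there is $\eps>0$, depending only on $n,\kappa,\eps'$, with the following property. Let $D$ be a closed $m$-disc embedded in an $n$-manifold with an $\eps$-pinched metric $g$. Suppose that the induced data $u$ satisfy $\cC_\kappa(u)=0$ near $\partial D$. Then there are non-degenerate data $u'$ on $D$, equal to $u$ near $\partial D$, with $\cC_\kappa(u')=0$ and with defect of norm less than $\eps'$.
\end{proposition}

\begin{proof}
We assume $\eps\le1$. The letter $C$ denotes constants that depend only on $n,p,\kappa$. Two more such constants, a large $\Lambda$ and a small $r_*$, are fixed in Step 3. Put $s=\Lambda^{-J}r_*$, where the integer $J$ is chosen last and is large in terms of $g$, $D$ and $\eps$. We call the value of the constraint map the error. Note that a correction with $|w|\le\theta r^2$ at scale $r$, applied to data close to a fixed model, changes the unscaled defect by at most $C\theta$.

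\emph{Step 1: isolating the error.} At an interior point $z$ of $D$, take normal coordinates $(x,y)\in\R^m\times\R$ for $g$ with $T_zD=\{y=0\}$. Let $\bar g$ be the metric of constant curvature $\kappa$ with the same normal coordinates, and let $\bar u$ be the data it induces on $D$. At scale $s$, on the ball of radius $100$, we have $\|g-\bar g\|_{C^5}\le C\eps s^2+O(s^3)$, and $D$ is the graph of a function that is $O(s)$ in $C^6$. Use $x$ as a chart on $D$, and write $B_R=\{|x|<R\}$. In this chart $u$ tends to the flat data as $s\to0$, and for small $s$
\[\|u-\bar u\|+\|\cC(u)\|\le C\eps s^2 .\]

Let $K\subset\Int D$ be a non-empty compact set containing the support of the error, and choose a maximal $20s$-separated set of points $z\in K$. There are cutoffs $\chi_z$, supported in the balls $B_{30}$ of the corresponding charts and bounded by $C$ in $C^1$, with $\sum\chi_z=1$ on $K$. For each $z$ in turn, apply Lemma \ref{move} on $B_{40}$, with flat $u_0$ and $\kappa_0=0$, to move $\chi_z\cC(u)$ into $B_1$. These sources are fixed in advance, and each ball $B_{40}$ meets at most $C$ others. So the lemma remains applicable, and the resulting data $u_1$ satisfy $\|u_1-\bar u\|\le C\eps s^2$ in each chart.

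The balls $B_9$ are disjoint. From now on we work in one of them and treat the others in the same way. Using a fixed cutoff, replace $u_1$ by data equal to $\bar u$ on $B_6$ and to $u_1$ outside $B_7$. The error is now supported in $\overline B_7\setminus B_6$ and has norm at most $C\eps s^2$. The unscaled defect is at most $C\eps$.

\emph{Step 2: attaching a bubble.} Over $B_6$ the data are those of a hypersurface in the space form with metric $\bar g$. We may replace this hypersurface by any immersed disc that agrees with it near the boundary. This creates neither error nor defect.

Let $e=(1,0,\dots,0)\in\R^m$. Fix an immersed hypersurface of revolution $\Sigma\subset\R^m\times\R$, with axis $\{x=-2e\}$, whose profile curve comes in along a ray, turns round without meeting the axis, and goes back along the same ray. We take it to consist of two copies of $\{y=0,\ |x+2e|\ge1\}$, the \emph{old} and the \emph{new} sheet, joined by a neck over $\{|x+2e|\le1\}$.

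Still at scale $s$, join the old sheet to the graph $D$ by a fixed cutoff over $B_5\setminus B_4$. Cut the new sheet at radius $10r_*/s$, and close it with a cap of revolution inside the ball of radius $20r_*/s$. For small $r_*$, the metric $\bar g$ is defined on this ball. We have replaced a disc by a disc, so we may regard the result as new data on $D$.

The new sheet is totally geodesic. At scale $r_*$, insert the data $u_*$ of Lemma \ref{seed} into its ball $G=\{|x-4e|<1\}$, with unscaled defect less than $\eps'/2$. The choice of $u_*$ does not depend on $\eps$, $g$, $D$ or $J$.

Return to scale $s$, and restrict the old sheet to $B_9$. As $s\to0$, the data converge in $C^2\times C^1$ on compact sets to those induced on $\Sigma$ by the Euclidean metric. So we can move the error through the neck into the ball $B=\{|x-e|<1\}$ of the new sheet. The correction $w_0$ and the new error $f_0$ satisfy $\|w_0\|+\|f_0\|\le C\eps s^2$.

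\emph{Step 3: spreading the error.} Put $r_j=\Lambda^js$. Suppose that at scale $r_{j-1}$ the error $f_{j-1}$ is supported in $\overline B$. At scale $r_j$ it becomes $f=\Lambda^2f_{j-1}(\Lambda\,\cdot)$. This is supported in $\Lambda^{-1}\overline B\subset\overline B$, and
\[\|f\|_{L^p}\le\Lambda^{2-m/p}\|f_{j-1}\|,\qquad\|f\|\le\Lambda^3\|f_{j-1}\| .\]
Apply Lemma \ref{move} on $B$, with flat $u_0$, $\kappa_0=0$ and a fixed ball $B'$. Call its constant $C_1$. We get a correction $w_j$ and an error $f_j$ with
\[\|f_j\|\le C_1\big(\Lambda^{2-m/p}+\delta\Lambda^3\big)\|f_{j-1}\|\le\tfrac12\Lambda^2\|f_{j-1}\|,\]
provided that we fix first $\Lambda$ large and then $\delta$ small. By induction, at scale $r_j$,
\begin{equation}\label{decay}
\|w_j\|+\|f_j\|\le C\eps\,2^{-j}r_j^2 .
\end{equation}

We must check the hypothesis of Lemma \ref{move} at each stage. Passing to the next scale multiplies $|w_i|$ by at most $\Lambda^2$. So at scale $r_j$ the earlier corrections add up to at most $C\eps r_j^2$ in $C^2\times C^1$. The totally geodesic data are within $Cr_j^2$ of the flat data, and the curvature constant is $r_j^2\kappa$. The hypothesis therefore holds for all $j\le J$ if we fix $r_*$ with $Cr_*^2\le\delta$. By \eqref{decay}, all the corrections together change the unscaled defect by at most $C\eps$.

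\emph{Step 4: removing the error.} At scale $r_J=r_*$, the ball $3B$ contains both $B$ and $G$. On it the data are within $C\eps$ of the fixed non-degenerate data $u_*$, and the error has norm at most $C\eps$. If $\eps$ is small in terms of $u_*$, the last assertion of Lemma \ref{move} removes the error and leaves the data non-degenerate. The final defect is at most $\eps'/2+C_*\eps$, where $C_*$ depends only on $n,p,\kappa$ and $u_*$. This is less than $\eps'$ for small $\eps$.
\end{proof}

\section{The proof of Theorem \ref{ext}}

We call a symmetric contravariant $2$-tensor density a \textbf{stress}. Its divergence is $(\dv_gT)^a=\partial_bT^{ab}+\Gamma^a_{bc}T^{bc}$. The formal adjoint of $\dv_g$ is $-\delta_g^*$, where $\delta^*_gX$ is the symmetrized covariant derivative of a $1$-form $X$. When necessary we use the metric to identify symmetric tensors with stresses. The stress
\[\cG(g)=\big(\Ric_g-\tfrac12R_g\,g+\tfrac12(n-1)(n-2)\kappa\,g\big)^{\sharp\sharp}\,dV_g\]
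is divergence-free, and vanishes exactly where $g$ is Einstein. We need two standard facts.
\begin{itemize}
\item[(G1)] At a covector $\xi\ne0$, the principal symbol of the linearization $\cG'$ kills the tensors $\xi\odot\zeta$ and is an automorphism of $\{T:T(\xi,\cdot)=0\}$. In particular, $h\mapsto\cG'h+\delta^*\dv h$ is elliptic.
\item[(G2)] On a hypersurface $\{y=0\}$, the field $\cG(g)(dy,\cdot)$ equals $\cC_\kappa$ of the induced data, up to an invertible algebraic factor.
\end{itemize}

The next proposition plays the role that Mergelyan's theorem for handles plays in complex analysis; see \cite{FFW}. The analytic continuation in Step 3 follows Anderson \cite[Proposition 2.5]{An}.

\begin{proposition}\label{merg}
Let $Z$ be a closed connected $n$-manifold, and let $W\subset Z$ be a compact domain built from handles of index at most $n-2$. Let $D$ be a finite disjoint union of $d$-discs, $1\le d\le n-1$, transverse to $\partial W$, such that $D\cap W=\partial D$ and $O=Z\setminus(W\cup D)$ is connected.

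Let $g$ be a smooth metric on $Z$ such that $\cG(g)$ vanishes near $W$ and at every point of $D$. If $d=n-1$, assume that the induced data on each disc are non-degenerate. Then there are metrics $g_j$ of class $W^{3,p}$, each Einstein near $W\cup D$, which converge to $g$ in $C^2$ on a fixed neighbourhood of $W\cup D$.
\end{proposition}

\begin{proof}
After changing $g$ in a small ball of $O$, we may assume that this ball carries no non-zero Killing field. For example, a conformal change can give the scalar curvature a non-degenerate critical point whose Hessian has distinct eigenvalues, and a Killing field has zero $1$-jet at such a point. Put $T_0=\cG(g)$, and let $W^+$ be an open collar extension of $W$ on which $T_0=0$.

Write $W=\{\varrho\le0\}$ with $0$ a regular value of $\varrho$. Let $y_1,\dots,y_{n-d}$ be normal coordinates on a tube around $D$, prolonged slightly into $W$. The sets
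\[U_r=\{\varrho<r\}\cup\{\max_i|y_i|<r\}\]
form a basis of neighbourhoods of $W\cup D$. Fields on $O$ are extended to $Z$ by zero.

\emph{Step 1: inverting the divergence.} We construct a bounded linear operator $\cB$, from $L^p(O)$ to the $W^{1,p}$ stresses that vanish on $W\cup D$, such that
\begin{equation}\label{B}
\dv_g\cB f=f,\qquad f|_{U_r}=0\ \Longrightarrow\ \cB f|_{U_r}=0\quad\text{for all small }r .
\end{equation}

At each point of $\partial W\cup D$ take a small coordinate cube. Include $\varrho$ among the coordinates if the point is in $\partial W$, and include the $y_i$ if it is in $D$. Cut the cube by $\varrho>0$, by one inequality $\pm y_i>0$, or by both, accordingly. Finitely many of the resulting convex sets $Q$, together with finitely many balls $Q\Subset O$, cover $O$. Write $f=\sum f_Q$ by means of a measurable partition, assigning a point to a piece $\{\pm y_i>0\}$ only if $\pm y_i=\max_l|y_l|$ there.

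Lemma \ref{linear} gives $\dv_g\cS_Qf_Q=f_Q-\Pi_Qf_Q$. If $f$ vanishes on $U_r$, then $f_Q$ is supported in the convex part of $\overline Q$ where the relevant inequalities $\varrho\ge r$ and $\pm y_i\ge r$ hold. For small $r$ the same is true of $\cS_Qf_Q$, by Lemma \ref{linear}(3).

The remainder $\sum\Pi_Qf_Q$ lies in a fixed finite-dimensional subspace of $C_c^\infty(O)$. Every element of this subspace is the divergence of a stress in $C_c^\infty(O)$. To see this, use Lemma \ref{linear} along chains of balls in $O$ ending in the ball without Killing fields, where $\Pi=0$. Choosing such stresses for a basis completes the construction.

\emph{Step 2: the equation.} Let $\cK_0$ be the space of $W^{1,p}$ stresses that are $g$-divergence-free and vanish near $W\cup D$. Let $\cK$ be its closure in $W^{1,p}$. We have $T_0\in\cK$. Indeed, since $T_0$ vanishes on $D$, cutting it off within distance $r$ of $D$ gives stresses $T_r\to T_0$ in $W^{1,p}$. Then $T_r-\cB\dv_gT_r$ lies in $\cK_0$ and tends to $T_0$.

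For small $h\in W^{3,p}$ write $\dv_{g+h}=\dv_g+\Gamma(h)$, where $\Gamma(h)$ is contraction with the difference of the Christoffel symbols. For $\sigma\in\cK$ put
\[T(h,\sigma)=\big(I+\cB\,\Gamma(h)\big)^{-1}\sigma .\]
Then $\dv_{g+h}T(h,\sigma)=0$. If $\sigma\in\cK_0$, then $T(h,\sigma)$ vanishes near $W\cup D$, by \eqref{B} and the Neumann series. Consider the smooth map
\[F(h,Y,\sigma)=\cG(g+h)+\delta^*_{g+h}Y-T(h,\sigma)\]
from a neighbourhood of $(0,0,T_0)$ in $W^{3,p}\times W^{2,p}\times\cK$ to $W^{1,p}$. It vanishes at $(0,0,T_0)$.

At any zero of $F$, the stress $\delta^*_{g+h}Y$ is divergence-free for $g+h$. Pairing with $Y$ shows that it vanishes. So at a zero with $\sigma\in\cK_0$, the metric $g+h$ is Einstein near $W\cup D$.

The derivative of $F$ at $(0,0,T_0)$ is
\[F'(h,Y,\sigma)=\cG'h+\cB\big(\Gamma'(h)T_0\big)+\delta^*Y-\sigma .\]
The second term is compact in $h$. By (G1), $h\mapsto F'(h,\dv h,0)$ is Fredholm, so $F'$ has closed range.

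\emph{Step 3: $F'$ is onto.} Let $q=p/(p-1)$, and let $\theta\in W^{-1,q}$ annihilate the range. Varying $Y$ gives $\dv\theta=0$. Define a $1$-form $X\in L^q(O)$ by $\langle\theta,\cB f\rangle=-\int_O\langle X,f\rangle$. For $S\in C_c^\infty(O)$ we have $S-\cB\dv S\in\cK_0$, and therefore
\begin{equation}\label{gauge}
\theta=\delta^*X\quad\text{on }O .
\end{equation}
The linearized Bianchi identity reads $\dv\cG'h=-\Gamma'(h)T_0$. So varying $h$ gives
\begin{equation}\label{adj}
\langle\theta,\cG'h\rangle=\int_O\langle X,\Gamma'(h)T_0\rangle=-\int_O\langle X,\dv\cG'h\rangle .
\end{equation}
The middle term is bounded by $C\|h\|_{W^{1,p}}$, and vanishes if $h$ is supported in $W^+$. By $\dv\theta=0$, (G1) and elliptic regularity, $\theta\in W^{1,q}(Z)$. Einstein metrics are analytic in harmonic coordinates \cite{DK}, so $\theta$ is analytic on $W^+$.

We next extend \eqref{gauge} across $D\setminus W$. By Korn's inequality, on a bounded Lipschitz domain $X\in L^q$ and $\delta^*X\in L^q$ imply $X\in W^{1,q}$. So $X$ is of class $W^{1,q}$ on each half-cube $\{\pm y_i>0\}$. If $d\le n-2$, the set $D\setminus W$ is removable for $W^{1,q}$.

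If $d=n-1$, then $X$ has a trace on each side of $D$; let $[X]$ be the jump. For $h$ supported near an interior point of $D$, integration by parts in \eqref{adj} gives
\[\int_D\big\langle[X],(\cG'h)(dy,\cdot)\big\rangle=0 .\]
Every local variation of the data on $D$ is induced by such an $h$, and the constraints hold on $D$. By (G2), $[X]$ is therefore, up to an invertible factor, in the kernel of the adjoint of $\cC'_\kappa$. Non-degeneracy gives $[X]=0$. In both cases \eqref{gauge} holds on $Z\setminus W$.

Finally we extend $X$ over $W$. As in Lemma \ref{linear}(1), the equation $\delta^*X=\theta$ gives an inhomogeneous linear ordinary differential equation for $(X,\nabla X)$ along any curve. On $W^+$ its coefficients are analytic. Integrating along rays, we see that any germ of a solution extends analytically over a convex analytic chart, and the extension is again a solution. Hence germs continue along all paths in $W^+$.

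Now $W$ is obtained from a collar of $\partial W$ by attaching handles of index at least two. So each component of $W$ has connected boundary, whose fundamental group maps onto that of the component. Since $X$ is single-valued on $W^+\setminus W$, there is no monodromy. Thus $\theta=\delta^*X$ on all of $Z$. The equation $\dv\delta^*X=0$ is elliptic, so $X$ is smooth, and integration by parts gives $\theta=0$.

\emph{Step 4: conclusion.} Since $\cK_0$ is dense in $\cK$, there is a finite-dimensional space $E\subset W^{2,p}\times\cK_0$ such that
\[\big(h,(Y,\tau)\big)\mapsto F'(h,\dv h+Y,\tau)\]
is a surjective Fredholm operator on $W^{3,p}\times E$. Choose $\sigma_j\in\cK_0$ with $\sigma_j\to T_0$. The implicit function theorem gives $h_j\to0$ and $(Y_j,\tau_j)\in E$ with $F(h_j,\dv h_j+Y_j,\sigma_j+\tau_j)=0$. As $\sigma_j+\tau_j\in\cK_0$ and $W^{3,p}\subset C^2$, the metrics $g_j=g+h_j$ are as required.
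\end{proof}

\begin{proof}[Proof of Theorem \ref{ext}]
Let $n\ge4$. Let $Z$ be the double of $M$, and let $B$ be a small open ball with closure in $Z\setminus M$. The cobordism $Z\setminus(\Int H\cup B)$ is connected and both its ends are non-empty. So it has a self-indexing Morse function without critical points of index $0$ or $n$ \cite[Theorems 4.8 and 8.1]{Mi}. We obtain domains
\[H=W_0\subset W_1\subset\dots\subset W_{n-1}=Z\setminus B,\]
where $W_d$ arises from $W_{d-1}$ by attaching a collar and handles of index $d$. Let $D$ be the union of the descending discs of these handles. The complements of $W_{d-1}$ and of $W_{d-1}\cup D$ are connected, since they are built from $B$ by attaching dual handles of positive index.

It suffices to prove the following statement for $1\le d\le n-1$, and then to apply it $n-1$ times and restrict to $M$.
\begin{quote}
For each $\eps_d>0$ there is $\eps_{d-1}>0$ such that every $\eps_{d-1}$-pinched Einstein metric $g$ near $W_{d-1}$ is a uniform limit, on $W_{d-1}$, of $\eps_d$-pinched Einstein metrics defined near $W_d$.
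\end{quote}

Write $W=W_{d-1}$. By Lemma \ref{gromov} we may assume that $g$ is a smooth metric on $Z$ which is $\eps_{d-1}$-pinched outside $B$. We first arrange that $\cG(g)=0$ on $D$, without changing $g$ near $W$.

Add to $g$ a tensor whose $1$-jet vanishes on $D$. This changes $\cG(g)|_D$ by a linear function of the second normal derivatives of the tensor. By (G1), the range of this function is the sum of the spaces $\{T:T(\xi,\cdot)=0\}$ over the non-zero conormals $\xi$.

If $d\le n-2$, this sum contains every stress. Indeed, a quadratic form that annihilates it is divisible by every conormal, and so is zero. The solution of least norm, cut off close to $D$, makes $\cG(g)$ vanish on $D$. It is zero near $W$, and it changes the curvature on $D$ by at most $C(n)\eps_{d-1}$.

If $d=n-1$, first apply Proposition \ref{disc} to each disc, obtaining data $(\gamma',b')$ with defect less than $\eps'$. In Gaussian coordinates $g=dy^2+\gamma_y$. Add to $\gamma_y$ the tensor $\gamma'-\gamma+2y(b'-b)$, multiplied by a narrow cutoff in $y$. The new metric induces $(\gamma',b')$, so $\cG(g)(dy,\cdot)=0$ on $D$ by (G2). A change of the second normal derivatives now makes $\cG(g)$ vanish on $D$. The curvature components with at most one normal index are controlled by the defect, and the Einstein equation expresses the other components through these. Hence $g$ is $C(n)\eps'$-pinched on $D$.

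In both cases, if $\eps_{d-1}$ is small enough, $g$ is $\eps_d$-pinched on $W\cup D$ and satisfies the hypotheses of Proposition \ref{merg}. We obtain a $W^{3,p}$ metric, arbitrarily close to $g$ on $W$, which is Einstein and $\eps_d$-pinched on a neighbourhood $U$ of $W\cup D$. By \cite{DK} it is smooth in the atlas of its harmonic charts. This atlas is $C^1$-compatible with the given one, so the identity of $U$ can be approximated in $C^1$ by a smooth diffeomorphism between the two structures. Pulling back, we may assume that the metric is smooth.

Finally, take the downward gradient flow of the Morse function, cut off near $W$. For large time it fixes $W$ and maps $W_d$ into $U$. Pulling the metric back by this map proves the statement, and with it the theorem.
\end{proof}

\end{document}
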